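\documentclass[12pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{defi}{Definition}
\newcommand{\EE}{\mathbb{E}}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}

\title{Homophily and infections:\\ the whole range, and many groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In an SIS model with groups that differ in vaccination rates, homophily affects both steady-state infection and the cumulative infection caused by an outbreak. Bizzarri, Panebianco and Pin found that the two effects are opposite near zero and near full homophily. We determine both effects on the whole range. With two groups, wherever the disease is endemic, steady-state infection is hump-shaped or increasing, and cumulative infection is U-shaped or decreasing, for all parameter values. We give the exact conditions that separate these cases, and show that the trough comes before the peak. With three or more groups, the steady state is single-peaked in every population if and only if the reproduction number under random mixing is at least $2$. No value of this number guarantees a single trough of cumulative infection.
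\end{abstract}

{\small\noindent\textbf{D85} Network Formation and Analysis: Theory -- \textbf{I12} Health Behavior}

\section{Introduction}

When people mostly meet others with similar vaccination habits, infection concentrates among the least protected. Whether this raises or lowers aggregate harm depends on how harm is measured. \citet{BPP}, henceforth BPP, make this point in an SIS model with two groups. Their main result is that steady-state infection rises with homophily when homophily is low and falls when it is high, while the discounted cumulative infection after an outbreak does the reverse.

This result is local: it comes from derivatives at zero and at full homophily. BPP describe the two curves as hump-shaped and U-shaped. However, they claim a unique maximum of the first only under an additional restriction on the recovery rate, and they prove nothing about the second at intermediate levels of homophily. Our goal is to find out exactly when the global description is correct.

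Our first contribution is a complete answer for two groups, with no restriction on group sizes, vaccination rates, the recovery rate or the discount rate. On the range of homophily where the disease is endemic, each measure changes direction at most once (Propositions \ref{p:steady} and \ref{p:cum}). The peak of the steady state has a closed form. The trough of cumulative infection lies to its left, and moves monotonically towards it as the discount rate grows. We also characterize when the turning points exist. This corrects the statements of BPP for high homophily, which can fail when the better vaccinated group could not sustain the disease on its own.

Our second contribution concerns an arbitrary number $n$ of groups. The local result extends to every $n$ (Proposition \ref{p:ends}), but the global one does not. Let $\mathcal R>1$ be the reproduction number under random mixing. If $\mathcal R\ge2$, the steady state is single-peaked in every population. For each $\mathcal R<2$, it can have $n-1$ peaks, and cumulative infection can have $n-1$ troughs (Proposition \ref{p:many}). With four groups, the U-shape of cumulative infection can fail for every $\mathcal R$ (Proposition \ref{p:four}).

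\subsection*{Related literature}

The model and the definition of cumulative infection are those of BPP, who build on \citet{GR}. We also use their expressions for the derivatives of the two-group steady state. \citet{JLP} study how homophily affects the threshold for diffusion. Non-monotonic effects of mixing are found by \citet{IIL} for a two-type SIS model, and by \citet{BSA} and \citet{HRKS} for the size of an SIR epidemic with imperfect vaccines. \citet{Rib} study behavioral homophily in an SIS model with group interactions. These papers do not consider the cumulative response to a shock around an endemic state. To our knowledge, its global shape and the threshold $\mathcal R=2$ are new.

A parallel literature in ecology asks how total population depends on dispersal. \citet{GL} classify the possible patterns in the two-patch logistic model, and \citet{LL} show that several local maxima can occur in a continuous habitat. The equations there are different, but our first counterexample shares with the latter paper the idea of perturbing a homogeneous environment.

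\bigskip

Section \ref{s:model} describes the model. Section \ref{s:two} treats two groups and Section \ref{s:many} treats many. Section \ref{s:concl} concludes. All proofs are in Appendix \ref{s:proofs}.

\section{The Model}\label{s:model}

A unit mass of agents is divided into $n\ge2$ groups of sizes $q_i>0$. A fraction $x_i\in(0,1)$ of group $i$ is vaccinated and fully immune, and $s_i=1-x_i$ is the unvaccinated fraction. The $s_i$ are distinct. The symbols $\EE$, $\Var$ and $\Cov$ refer to averages over groups with weights $q_i$, and $\bar s=\EE[s_i]$. A meeting takes place within one's own group with probability $h\in[0,1]$, the level of homophily. Otherwise the partner is drawn from the whole population.

\subsection{The dynamical system}

Let $\rho_i$ be the infected fraction of group $i$, let $S_i=s_i-\rho_i$ be its susceptible fraction, and let $\rho=\EE[\rho_i]$. With infectiveness $1$ and recovery rate $\mu>0$,
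\begin{equation}\label{e:sys}
\dot\rho_i=S_i\lambda_i-\mu\rho_i,\qquad \lambda_i=h\rho_i+(1-h)\rho .
\end{equation}
We call $\mathcal R=\bar s/\mu$ the reproduction number under random mixing.

Let $\hat\mu(h)$ be the spectral radius of the matrix with entries $s_i(h\delta_{ij}+(1-h)q_j)$. It increases strictly from $\bar s$ to $\max_i s_i$.\footnote{The matrix is similar to a symmetric matrix that is affine in $h$. So $\hat\mu$ is convex, and its derivative at $0$ is $\Var(s_i)/\bar s>0$.} For $h<1$, Theorem 3.1 of \citet{LY} gives the following alternative. If $\mu\ge\hat\mu(h)$, all trajectories converge to zero. If $\mu<\hat\mu(h)$, there is a unique nonzero steady state, which is positive and attracts all nonzero trajectories. For $h=1$ the groups are separate, and the stable steady state is $\rho_i=\max\{s_i-\mu,0\}$. From now on all variables are evaluated at the stable steady state.

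We assume $\mu<\max_i s_i$, since otherwise the disease is never endemic. Set $h_0=0$ if $\mu\le\bar s$, and otherwise define $h_0$ by $\hat\mu(h_0)=\mu$. The disease is endemic for $h>h_0$. BPP assume $\mu<\bar s$.

\subsection{Cumulative infection}

The Jacobian $J$ of \eqref{e:sys} has entries
\[
J_{ij}=-(\lambda_i+\mu)\delta_{ij}+S_i\big(h\delta_{ij}+(1-h)q_j\big).
\]
As in BPP, an outbreak raises infection by the same amount in all groups, and then follows the linearized dynamics.

\begin{defi}[Cumulative infection]
For a discount rate $r>0$, the cumulative infection per unit of outbreak is
\[
CI=r\int_0^\infty e^{-rt}\,q^{\top}e^{tJ}\mathbf 1\,dt=r\,q^{\top}(rI-J)^{-1}\mathbf 1 .
\]
\end{defi}

It is convenient to express $CI$ through an effective rate of decay $\kappa$. Define
\[
m_i=\lambda_i+\mu-S_i,\qquad D_i=\lambda_i+\mu-hS_i,\qquad R_i=r+D_i .
\]

\begin{lemma}\label{l:kappa}
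We have $CI=r/(r+\kappa)$, where
\begin{equation}\label{e:kappa}
\kappa=\frac{\EE[m_i/R_i]}{\EE[1/R_i]}=(2\rho+\mu-\bar s)+\frac{\Cov(m_i,1/R_i)}{\EE[1/R_i]} .
\end{equation}
\end{lemma}

So $CI$ and $\kappa$ move in opposite directions. The first term in \eqref{e:kappa} moves with $\rho$, and this is why the two measures tend to mirror each other. The difficulty lies in the second term, which vanishes as $r\to\infty$.

\section{Steady state and cumulative infection with two groups}\label{s:two}

In this section the groups are $a$ (anti-vaxxers) and $v$ (vaxxers), with $s_a>s_v$.

\subsection{The steady state}

\begin{prop}[Shape of the steady state]\label{p:steady}
There is $h^*\in(h_0,1]$ such that $\partial_h\rho>0$ on $(h_0,h^*)$ and $\partial_h\rho<0$ on $(h^*,1)$. We have $h^*<1$ if and only if $\mu<\sqrt{s_as_v}$. In that case, with $M=q_a\sqrt{s_a}+q_v\sqrt{s_v}$ and $K=(\rho(h^*)+\mu)/M$,
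\[
\rho(h^*)=\frac{\bar s-\mu+\sqrt{(\bar s+\mu)^2-4\mu M^2}}{2},\qquad
h^*=\frac{K^2}{K(\sqrt{s_a}+\sqrt{s_v})-\mu}.
\]
\end{prop}

This removes the restriction $\mu<\bar s^2/s_a$ under which BPP state that the maximum is unique. The intuition is as follows. Homophily moves exposure from vaxxers to anti-vaxxers. One more unit of exposure generates $S_i/(\lambda_i+\mu)$ infections in group $i$. At first this return is higher among anti-vaxxers, but their relative advantage declines steadily. The peak occurs when the two returns are equal, if this ever happens.

\subsection{Cumulative infection}

The next proposition is our main result.

\begin{prop}[Shape of cumulative infection]\label{p:cum}
For every $r>0$ there is $h_r\in(h_0,h^*]$ such that $\partial_hCI<0$ on $(h_0,h_r)$ and $\partial_hCI>0$ on $(h_r,1)$. Moreover:
\begin{enumerate}
\item If $\mu\le s_v$, then $h_r<1$. If $\mu>s_v$, then $h_r<1$ if and only if
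\begin{equation}\label{e:cond}
s_a\omega^2+(\mu+s_v)\omega<s_v+(\mu+s_v)\frac{s_a-\mu}{\mu-s_v},
\qquad\text{where }\omega=\frac{r+\mu-s_v}{r+s_a-\mu}.
\end{equation}
\item If $h_r<1$, then $h_r<h^*$.
\item $h_r$ is nondecreasing in $r$, strictly as long as $h_r<1$, and $h_r\to h^*$ as $r\to\infty$.
\item If $h_0>0$, then $CI$ is strictly increasing on the disease-free range $[0,h_0]$.
\end{enumerate}
\end{prop}

There are therefore three regimes on the endemic range. Below $h_r$, homophily raises the steady state and reduces cumulative infection. Above $h^*$ it does the opposite. Between the two it raises both, so a planner who dislikes both measures prefers $h_r$ to every level in $(h_r,h^*]$. There is no level at which a marginal increase in homophily reduces both.

\paragraph{Intuition.}
The covariance in \eqref{e:kappa} reflects the fact that an outbreak lingers in the group where it decays more slowly. At high homophily this is the vaxxer group, and further separation adds to the delay. Hence cumulative infection turns up before the steady state turns down. An impatient planner gives little weight to this tail, which is why $h_r$ approaches $h^*$.

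\begin{remark}
Propositions 2 and 3 of BPP are stated for $\mu<\bar s$, but their proofs use $\rho_v\to s_v-\mu$ as $h\to1$, which requires $\mu\le s_v$.\footnote{We refer to the arXiv version. There the signs in the statement of Proposition 3 are interchanged. We read them as in the abstract and the proof.} Some additional condition is necessary. Take $q_a=q_v=1/2$, $s_a=0.9$, $s_v=0.1$, $\mu=0.4$ and $r=1/2$. Then $\sqrt{s_as_v}<\mu<\bar s$, and the two sides of \eqref{e:cond} are $0.976$ and $14/15$. So $\rho$ increases and $CI$ decreases on all of $[0,1]$.
\end{remark}

\section{Many groups}\label{s:many}

We now allow any $n$, and assume $\mathcal R>1$, as BPP do.

\subsection{Low and high homophily}

\begin{prop}[The two extremes]\label{p:ends}
At $h=0$ we have $\partial_h\rho>0$ and $\partial_hCI<0$. If $\mu<\min_is_i$, then at $h=1$ we have $\partial_h\rho<0$ and $\partial_hCI>0$.
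\end{prop}

\subsection{Intermediate homophily}

The signs at the extremes do not determine what happens in between.

\begin{prop}[A sharp threshold for a single peak]\label{p:many}
\leavevmode
\begin{enumerate}
\item If $\mathcal R\ge2$, there is $h^*\in(0,1]$ such that $\partial_h\rho>0$ on $[0,h^*)$ and $\partial_h\rho<0$ on $(h^*,1)$.
\item For every $\mathcal R\in(1,2)$ and $n\ge3$, there are parameters with $n$ groups, reproduction number $\mathcal R$ and $\mu<\min_is_i$, for which $\rho$ has at least $n-1$ local maxima in $(0,1)$.
\item For every $\mathcal R\in(1,2)$, $n\ge3$ and value of $r/\mu$, there are such parameters for which $CI$ has at least $n-1$ local minima in $(0,1)$.
\end{enumerate}
\end{prop}

To see the role of $\mathcal R=2$, consider a small, poorly vaccinated group inside a homogeneous population. Its contribution to total infection, relative to $h$, is largest when half of its excess unvaccinated members are infected. Under random mixing the infected share is $1-1/\mathcal R$. When this is below one half, homophily has increasing returns at first. Groups with very different vaccination rates then take off at different levels of homophily, and each can create its own peak.

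Cumulative infection has no such threshold.

\begin{prop}[No threshold for a single trough]\label{p:four}
For every $\mathcal R>1$, there are parameters with four groups and reproduction number $\mathcal R$, and a discount rate, for which
\[
CI(1/2)>\max\{CI(1/4),\,CI(3/4)\}.
\]
\end{prop}

\section{Conclusion}\label{s:concl}

With two groups, each of the two measures of infection turns at most once on the endemic range, and the turning points are ordered. With more groups, the steady state keeps a single peak in all populations exactly when $\mathcal R\ge2$, while cumulative infection need not keep a single trough.

Our results take vaccination rates as given and, like those of BPP, define cumulative infection through the linearized dynamics. The example behind Proposition \ref{p:four} includes an almost fully vaccinated group. We do not know whether a large $\mathcal R$ restores the U-shape when every group can sustain the disease on its own.

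\appendix
\section{Proofs}\label{s:proofs}

Dividing $s_i$, $\rho_i$ and $r$ by $\mu$, and rescaling time, leaves $CI$, $\mathcal R$ and $r/\mu$ unchanged. So we set $\mu=1$ and allow any $s_i>0$. Any example in these units can be scaled back to one with $s_i<1$. We write $L_i=\lambda_i+1$ and $c=(1-h)\rho$.

\subsection{Proofs of Section \ref{s:model}}

We first collect some facts. At a positive steady state,
\begin{equation}\label{e:basic}
S_i\lambda_i=\rho_i,\qquad S_iL_i=s_i,\qquad hS_i=1-\frac{c}{\lambda_i},\qquad D_i=\lambda_i+\frac c{\lambda_i}.
\end{equation}
Since $s_i=\rho_i+\rho_i/(h\rho_i+c)$, the $\rho_i$ are strictly ordered like the $s_i$. Since $\EE[\lambda_i]=\rho$, the first identity gives
\begin{equation}\label{e:cov}
S_i-1=\frac{(1-h)(\rho_i-\rho)}{\lambda_i},\qquad \rho(\rho+1-\bar s)=\Cov(S_i,\lambda_i).
\end{equation}
Both $S_i$ and $\lambda_i$ are nondecreasing functions of $\rho_i$, so the covariance is nonnegative. Hence $\rho\ge\bar s-1$.

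The matrix $-J$ has nonpositive off-diagonal entries, and maps the positive vector $(\rho_i)$ to the positive vector $(\lambda_i\rho_i)$. So it is a nonsingular $M$-matrix, its determinant is positive, and the steady state is smooth in $h$. Differentiation gives
\begin{equation}\label{e:der}
D_i\,\partial_h\rho_i=S_i\big(\rho_i-\rho+(1-h)\partial_h\rho\big).
\end{equation}

The steady state is continuous on $[0,1]$. Indeed, if $\mu\ge\bar s$, any limit point as $h\downarrow h_0$ is a steady state at $h_0$, and so is zero. As $h\to1$, any limit point is a steady state with $S_i\le1$, by \eqref{e:basic}, and so equals $\max\{s_i-1,0\}$. At $h=1$ we have $J=-\operatorname{diag}(|s_i-1|)$. So if no $s_i$ equals $1$, smoothness and \eqref{e:der} extend to $h=1$.

\subsubsection*{Proof of Lemma \ref{l:kappa}}

\begin{proof}
We have $D_i\ge0$. This follows from \eqref{e:basic} at a positive steady state, from $hs_i\le\hat\mu(h)\le1$ at the zero steady state, and from $D_i=|s_i-1|$ at $h=1$. The vector $U=(rI-J)^{-1}\mathbf 1$ satisfies $R_iU_i=1+(1-h)S_i\EE[U_i]$. Dividing by $R_i$ and averaging,
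\begin{equation}\label{e:CI}
\frac{CI}{r}=\frac{\EE[1/R_i]}{1-(1-h)\EE[S_i/R_i]}.
\end{equation}
The denominator equals $\EE[(r+m_i)/R_i]$, and $\EE[m_i]=2\rho+1-\bar s$.
\end{proof}

We also record a consequence of \eqref{e:CI}. Suppose that no $s_i$ equals $1$. At $h=1$ we have $\partial_hD_i=\rho_i-\rho+2\partial_h\rho_i-S_i$, and therefore
\begin{equation}\label{e:one}
\frac{\partial_hCI}{r}\Big|_{h=1}=\Cov\Big(\frac1{R_i},\frac{S_i}{R_i}\Big)-\EE\Big[\frac{\rho_i-\rho+2\partial_h\rho_i}{R_i^2}\Big].
\end{equation}

\subsection{Proofs of Section \ref{s:two}}

Let $h\in(h_0,1)$, $p=q_aq_v$ and $d=s_a-s_v$. We denote the gaps between the groups by
\begin{gather*}
z=\rho_a-\rho_v,\qquad y=\lambda_a-\lambda_v=hz,\qquad \sigma=S_a-S_v=d-z,\\
u=m_a-m_v=y-\sigma,\qquad e=D_a-D_v=y-h\sigma .
\end{gather*}
We have $z>0$. By \eqref{e:cov}, $S_v<1<S_a$, so $\sigma>0$ and $m_v>0$. Define also
\[
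\gamma=\frac\sigma z,\qquad f=\rho+1-\bar s,\qquad \ell_i=\frac{L_i}{S_i}=\frac{s_i}{S_i^2},\qquad
\theta=\frac{S_vm_a}{S_am_v}=\frac{\ell_a-1}{\ell_v-1}.
\]
Then $u=(h-\gamma)z$ and $e=(1-\gamma)y$. By \eqref{e:cov}, $f=p\sigma y/\rho>0$, and so $\EE[m_i]=\rho+f>0$. Subtracting the two identities for $hS_i$ in \eqref{e:basic} gives $c=\gamma\lambda_a\lambda_v$. Hence
\begin{equation}\label{e:D}
D_a=\lambda_a+\gamma\lambda_v,\qquad D_v=\lambda_v+\gamma\lambda_a .
\end{equation}

Solving \eqref{e:der} gives, as in BPP,
\[
\partial_h\rho_a=\frac{q_vzS_am_v}{\det J}>0,\qquad \partial_h\rho_v=-\frac{q_azS_vm_a}{\det J}.
\]
We can therefore use $\rho_a/q_v$ as the parameter in place of $h$. \emph{In this subsection, primes denote derivatives with respect to $\rho_a/q_v$.} Then $h'>0$ and, using $L_i=s_i/S_i$,
\begin{equation}\label{e:primes}
S_a'=-q_v,\quad S_v'=q_a\theta,\quad L_a'=q_v\ell_a,\quad L_v'=-q_a\theta\ell_v,\quad \rho'=p(1-\theta).
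\end{equation}

\begin{lemma}\label{l:mono}
The quantities $z$, $y$, $u$, $z/\rho$, $y/\rho$ and $\ell_a/\ell_v$ have positive derivatives, while $\sigma$ and $\gamma$ have negative derivatives. As $h\downarrow h_0$, $y\to0$.
\end{lemma}

\begin{proof}
By \eqref{e:basic}, $\EE[\lambda_im_i]=\EE[\lambda_i^2+\lambda_i-\rho_i]=\EE[\lambda_i^2]$. By \eqref{e:primes},
\[
\Big(\log\frac{\rho_a}{\rho_v}\Big)'=\frac{q_v}{\rho_a}+\frac{q_a\theta}{\rho_v}=\frac{\EE[\lambda_im_i]}{S_am_v\lambda_a\lambda_v}>0,
\qquad
\Big(\log\frac{\ell_a}{\ell_v}\Big)'=\frac{2\,\EE[m_i]}{S_am_v}>0 .
\]
The first inequality gives the claims for $z/\rho$ and for $z=\rho_a(1-\rho_v/\rho_a)$. The others follow from $y=hz$ and $\sigma=d-z$. Finally, either $h_0=0$ or $z\to0$ as $h\downarrow h_0$.
\end{proof}

\subsubsection*{Proof of Proposition \ref{p:steady}}

\begin{proof}
Since $\ell_v>1$, \eqref{e:primes} shows that $\rho'$ has the sign of $1-\ell_a/\ell_v$. The ratio $\ell_a/\ell_v=(L_a/L_v)^2s_v/s_a$ is strictly increasing. It tends to $s_v/s_a<1$ as $h\downarrow h_0$, and to $s_a/\max\{s_v,1/s_v\}$ as $h\to1$. So it crosses $1$ at most once, and it does so exactly when $s_as_v>1$.

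At the crossing, write $\ell_a=\ell_v=K^2$. Then $L_i=K\sqrt{s_i}$ and $S_i=\sqrt{s_i}/K$. Averaging gives $\rho+1=KM$ and $\bar s-\rho=M/K$, so $(\rho+1)(\bar s-\rho)=M^2$. Since $2\rho+1-\bar s>0$, $\rho$ is the larger root. The formula for $h^*$ is $h=y/(d-\sigma)$.
\end{proof}

\subsubsection*{Proof of Proposition \ref{p:cum}}

\begin{proof}
Let $W=q_aR_v+q_vR_a$ and $g=e/W$. By Lemma \ref{l:kappa},
\begin{equation}\label{e:k2}
\kappa=\frac{q_aR_vm_a+q_vR_am_v}{W}=\rho+f-p\,ug .
\end{equation}
The weight on $m_a$ in the first expression is $q_a-pg$. So \eqref{e:primes} gives
\begin{equation}\label{e:kprime}
\frac{\kappa'}{p}=\frac{B}{WS_am_v}-ug',\qquad B=R_vm_v(m_a+2S_a)-R_am_a(m_v+2S_v).
\end{equation}
For $\gamma<1$, \eqref{e:D} gives
\[
\frac1g=q_v+\frac{R_v}{e}=q_v+\frac1{1-\gamma}\Big(\frac ry+\frac{\lambda_v}{y}+\gamma\frac{\lambda_a}y\Big).
\]
Here $\lambda_v/y=\rho/y-q_a$ and $\lambda_a/y=\rho/y+q_v$. By Lemma \ref{l:mono}, $1/g$ is decreasing. By continuity,
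\begin{equation}\label{e:g}
g'\ge0\quad\text{whenever }\gamma\le1 .
\end{equation}

We divide $(h_0,1)$ into four regions. Note that $\theta\ge1$ implies $m_a>m_v$, that is, $u>0$. Also, $u>0$ is equivalent to $\gamma<h$.

\medskip
\textbf{Step 1: if $\gamma>1$, then $\kappa'>0$.}
Here $u<0$, so $\theta<1$ and $f'=\rho'>0$. By \eqref{e:D}, $W=r+\lambda^*+\gamma\rho$, where
\[
\lambda^*=q_a\lambda_v+q_v\lambda_a=\rho-(q_a-q_v)y>0 .
\]
Hence $p\,ug=fX$, where
\[
X=\Big(1-\frac y\sigma\Big)\frac{(\gamma-1)\rho}{W}\in(0,1).
\]
We claim that $X/f$ is decreasing. Since $1-y/\sigma$ is decreasing, it suffices to show that $fW/((\gamma-1)\rho)$ is increasing.

Let $\eta=(q_a-q_v)/(pd)$, a constant. From $y/\rho=f/(p\sigma)$ and $\sigma=d\gamma/(1+\gamma)$ we get $\lambda^*/\rho=1-\eta f(1+\gamma)/\gamma$. Therefore
\[
\frac{fW}{(\gamma-1)\rho}
=rp\,\frac{\gamma}{\gamma-1}\,\frac z\rho\,\frac y\rho
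+\Big(1+\frac1\gamma\Big)\frac{f(\gamma-\eta f)}{\gamma-1}.
\]
The first term is increasing by Lemma \ref{l:mono}. Since $\lambda^*>0$, we have $\eta f<\gamma/(1+\gamma)<\min\{1,\gamma/2\}$. So the second term, as a function of $(f,\gamma)$, is increasing in $f$ and decreasing in $\gamma$. This proves the claim. It follows that
\[
(fX)'=\big(f^2\cdot X/f\big)'\le2Xf'<2f',
\]
and so $\kappa'=2f'-(fX)'>0$.

\medskip
\textbf{Step 2: if $h\le\gamma\le1$, then $\kappa'>0$.}
Here $u\le0$, so by \eqref{e:kprime} and \eqref{e:g} it suffices to show $B>0$. This is clear if $m_a\le0$, because $m_i+2S_i=L_i+S_i>0$. Otherwise $0<m_a\le m_v$, and
\[
B=R_aR_vm_am_v\big[\chi(m_a,S_a)-\chi(m_v,S_v)\big],\qquad
\chi(m,S)=\frac{1+2S/m}{r+m+(1-h)S}.
\]
The function $\chi$ is decreasing in $m$. It is strictly increasing in $S$, because $2(r+m)/m>1-h$. So $B>0$.

\medskip
\textbf{Step 3: if $\theta\ge1$, then $\kappa'<0$.}
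Here $u>0$, $m_a>0$ and $R_a>R_v$. Moreover,
\[
m_v(m_a+2S_a)-m_a(m_v+2S_v)=2S_am_v(1-\theta)\le0 .
\]
So $B<0$, and we conclude by \eqref{e:kprime} and \eqref{e:g}.

\medskip
\textbf{Step 4: if $u>0$ and $\theta<1$, then $\kappa''<0$.}
Here $m_a>m_v>0$, so $\theta>0$. By \eqref{e:primes}, $\ell_a'>0>\ell_v'$. Hence $\theta'>0$ and $(\theta\ell_v)'=(\theta+\ell_a-1)'>0$. Differentiating \eqref{e:primes},
\[
S_a''=0,\qquad S_v''>0,\qquad L_a''>0>L_v'',\qquad \rho''<0 .
\]
In particular $z''$, $y''$ and $u''=y''+z''$ are positive. Since $\kappa''=2\rho''-p(ug)''$, it suffices to show $(ug)''\ge0$. From $g'=(R_a'R_v-R_v'R_a)/W^2$ we obtain
\begin{equation}\label{e:ug}
(ug)''=u''g+2Wg'\Big(\frac uW\Big)'+\frac{u}{W^2}\big(R_a''R_v-R_v''R_a\big).
\end{equation}
The first term is positive. For the second, note that $u/W=g\cdot u/e$, and that $e/u=1+(1-h)\sigma/u$ has a negative derivative. So $u/W$ is increasing, and the second term is nonnegative by \eqref{e:g}.

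For the third term, we have $R_i''=L_i''-hS_i''-2h'S_i'-h''S_i$. Hence $R_a''\ge L_a''-h''S_a$ and $R_v''\le L_v''-h''S_v$. Since $R_a>R_v$ and $L_v''<0$,
\[
R_a''R_v-R_v''R_a\ge y''R_v-h''Z,\qquad Z=S_aR_v-S_vR_a .
\]
On the one hand, $Z=r\sigma+S_am_v(1-\theta)>0$. On the other hand, $Z=\sigma R_v-S_ve<zR_v$, because $\gamma<1$. Finally, $y=hz$ gives $h''z=y''-2h'z'-hz''<y''$. So $h''Z<y''Z/z<y''R_v$, and the third term of \eqref{e:ug} is positive.

\medskip
\textbf{The shape of $CI$.}
By Lemma \ref{l:mono}, $u<0$ near $h_0$, so $\kappa'>0$ there. By Steps 1--4, every zero of $\kappa'$ has $u>0$, $\theta<1$ and $\kappa''<0$. So there is at most one zero. Call it $h_r$, and set $h_r=1$ if there is none. Then $\kappa'$ is positive before $h_r$ and negative after it, and $\partial_hCI$ has the opposite sign. The region $\theta\ge1$ is $[h^*,1)$, so Step 3 gives $h_r\le h^*$ and Part 2.

\medskip
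\textbf{Part 1.}
If $s_v\ge1$, then $h^*<1$ and so $h_r<1$. Suppose $s_v<1$. Then everything is smooth up to $h=1$, where $h'>0$. If $h_r<1$, then $\kappa'<0$ at $h=1$. This follows from the concavity in Step 4 when $h^*=1$. When $h^*<1$, it follows from Step 3, whose inequalities still hold at $h=1$. So $h_r<1$ if and only if $\partial_hCI>0$ at $h=1$.

At $h=1$ we have $S_a=1$, $S_v=s_v$, $R_v/R_a=\omega$ and $z=s_a-1$. By \eqref{e:der}, $\partial_h\rho_a=q_v$ and $\partial_h\rho_v=-q_as_v(s_a-1)/(1-s_v)$. So \eqref{e:one} gives
\[
\frac{R_v^2}{rp}\,\partial_hCI=(\omega-1)(\omega-s_v)-(s_a+1)\omega^2+(1+s_v)\frac{s_a-1}{1-s_v}.
\]
This is positive exactly when \eqref{e:cond} holds.

\medskip
\textbf{Part 3.}
In \eqref{e:k2} only $W$ depends on $r$, and $\partial_rW=1$. Where $u>0$,
\[
\partial_r\kappa'=p\Big(\frac{ue}{W^2}\Big)'=p\Big(g^2\cdot\frac ue\Big)'>0,
\]
by \eqref{e:g} and because $(e/u)'<0$. Where $u\le0$, $\kappa'>0$ for all $r$. This gives the monotonicity of $h_r$. As $r\to\infty$, $\kappa'\to2\rho'$ pointwise, so $h_r\to h^*$.

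\medskip
\textbf{Part 4.}
At the zero steady state, $m_i=1-s_i$ and $D_i=1-hs_i$. So
\[
\kappa=1-\bar s-\frac{p\,hd^2}{r+1-h(q_as_v+q_vs_a)},
\]
which is strictly decreasing in $h$.
\end{proof}

\subsection{Proofs of Section \ref{s:many}}

\subsubsection*{Proof of Proposition \ref{p:ends}}

\begin{proof}
At $h=0$ we have $\lambda_i=\rho=\bar s-1$, $D_i=\bar s$, $S_i=s_i/\bar s$ and $\rho_i=\rho S_i$. Averaging \eqref{e:der} gives $\partial_h\rho=\Var(S_i)>0$. Up to terms that do not depend on $i$, we have $m_i=-S_i$ and $\partial_hD_i=(\rho-1)S_i$. So \eqref{e:kappa} gives
\[
\partial_h\kappa=2\partial_h\rho-\frac{\Cov(m_i,\partial_hD_i)}{r+\bar s}=\Var(S_i)\,\frac{2r+3\bar s-2}{r+\bar s}>0 .
\]

At $h=1$, if all $s_i>1$, then $S_i=1$, $D_i=\rho_i$ and $\partial_h\rho_i=1-\rho/\rho_i$. By Jensen's inequality, $\partial_h\rho=1-\rho\,\EE[1/\rho_i]<0$. By \eqref{e:one},
\[
\frac{\partial_hCI}{r}=\Var\Big(\frac1{R_i}\Big)-\Cov\Big(\rho_i,\frac{1+2/\rho_i}{(r+\rho_i)^2}\Big).
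\]
This is positive, since the second argument of the covariance decreases in $\rho_i$.
\end{proof}

\subsubsection*{Proof of Proposition \ref{p:many}}

\begin{proof}
\textbf{Part 1.}
We have $\rho\ge\bar s-1\ge1$, and $\partial_h\rho>0$ at $h=0$. It suffices to show that $\partial_h^2\rho<0$ at every critical point in $(0,1)$.

At such a point, let $\zeta_i=(\rho_i-\rho)/D_i$. By \eqref{e:der}, $\partial_h\rho_i=S_i\zeta_i$, and so $\EE[S_i\zeta_i]=0$. Differentiating $s_i/S_i=1+h\rho_i+(1-h)\rho$ twice,
\[
\frac{D_i}{S_i}\,\partial_h^2\rho_i=(1-h)\partial_h^2\rho+2S_i\zeta_i-2L_i\zeta_i^2 .
\]
Multiplying by $S_i/D_i$ and averaging,
\begin{equation}\label{e:second}
\Big(1-(1-h)\EE\Big[\frac{S_i}{D_i}\Big]\Big)\partial_h^2\rho
=2\,\EE\Big[S_i\zeta_i\Big(\frac{S_i}{D_i}-\frac{L_i}{D_i}\zeta_i\Big)\Big].
\end{equation}
By \eqref{e:basic}, $D_i\rho_i>cS_i$, that is, $(1-h)S_i/D_i<\rho_i/\rho$. So the factor on the left is positive. By the first identity in \eqref{e:cov},
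\[
\frac{S_i}{D_i}-\frac1{\rho+1-h}=A_i\zeta_i,\qquad A_i=\frac{(1-h)(\rho+1)/\lambda_i-h}{\rho+1-h}.
\]
Since $\EE[S_i\zeta_i]=0$, the right side of \eqref{e:second} equals $2\,\EE[S_i\zeta_i^2(A_i-L_i/D_i)]$. Now $\lambda_i>(1-h)\rho\ge1-h$, so $A_i<1\le L_i/D_i$. The $\zeta_i$ are not all zero, so $\partial_h^2\rho<0$.

\medskip
\textbf{Parts 2 and 3.}
We allow $r=\infty$, with $1/R_i$ read as $0$ in the formula for $G_\alpha$ below and $\kappa=2\rho+1-\bar s$. It then suffices to fix $r\in(0,\infty]$ and to construct $n-1$ local maxima of $\kappa$. Let $b=\mathcal R-1\in(0,1)$.

\medskip
\emph{A perturbation.}
For $j<n$, let $s_j=\mathcal R+\alpha_j$ and $q_j=\varepsilon w_j$, with $\alpha_j,w_j>0$. Group $n$ has the remaining mass, and $s_n$ is chosen so that $\bar s=\mathcal R$. For small $\varepsilon$, all $s_i$ exceed $1$.

Fix $h$ and let $\varepsilon\to0$. We use the identity
\[
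\Cov(X_i,Y_i)=\sum_{i<j}q_iq_j(X_i-X_j)(Y_i-Y_j).
\]
By \eqref{e:cov} and $\rho\ge b$, we have $\rho-b=O(\varepsilon)$. Hence $\rho_n$, $\lambda_n$ and $m_n$ tend to $b$, while $S_n\to1$ and $D_n\to\mathcal R-h$. For a small group with parameter $\alpha$, \eqref{e:cov} gives
\[
\rho_j\to b+\alpha\xi,\qquad \lambda_j\to b+h\alpha\xi,\qquad S_j\to1+\alpha(1-\xi),
\]
where $\xi\in(0,1]$ is the unique positive root of
\begin{equation}\label{e:xi}
(1-\xi)(b+h\alpha\xi)=(1-h)\xi .
\end{equation}
Substituting in \eqref{e:cov} and \eqref{e:kappa},
\begin{equation}\label{e:Xi}
\lim_{\varepsilon\to0}\frac{2b(\kappa-b)}{\varepsilon}=\Xi(h):=h\sum_{j<n}w_j\alpha_j^2\,G_{\alpha_j}(h),
\end{equation}
where
\[
G_\alpha(h)=4\xi(1-\xi)-\frac{2b\,(h\xi+\xi-1)(2\xi-1)}{r+\mathcal R-h+h\alpha(2\xi-1)} .
\]

By \eqref{e:xi}, $\xi$ moves continuously from $b/\mathcal R<1/2$ at $h=0$ to $1$ at $h=1$. Also $\alpha(1-\xi)\le(1-h)/h$, and $\alpha(1-\xi)\to(1-h)/h$ as $\alpha\to\infty$. So the continuous function $G_\alpha$ has three properties.
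\begin{itemize}
\item[(a)] $G_\alpha(0)=G_0:=\frac{2b}{\mathcal R^2}\big(2-\frac{1-b}{r+\mathcal R}\big)$ does not depend on $\alpha$, and $0<G_0\le4b/(1+b)^2<1$.
\item[(b)] $G_\alpha(h)=1$ at a point where $\xi=1/2$, and this point satisfies $0<h\le2/\alpha$.
\item[(c)] For fixed $h>0$, $\alpha hG_\alpha(h)\to4-\beta h$ as $\alpha\to\infty$. Here $\beta=4+2b$ if $r<\infty$, and $\beta=4$ if $r=\infty$. In particular $G_\alpha(h)\to0$.
\end{itemize}

\emph{The first $n-2$ groups.}
Fix $\nu\in(0,1-G_0)$, let $c_j=\nu^{j-1}(1-\nu)$, and set
\[
\Psi_j(h)=\sum_{i\le j}c_iG_{\alpha_i}(h)-G_0,\qquad\text{so that }\Psi_j(0)=-G_0\nu^j .
\]
We choose by induction $\alpha_1<\dots<\alpha_j$ and points $1=k_0>t_1>k_1>\dots>t_j>k_j>0$, so that $\Psi_j$ is positive at every $t_i$ and negative at every $k_i$. This holds for $j=0$.

For the inductive step, take $\alpha_j$ large. By (c), the signs at the earlier points are preserved. Let $t_j\le2/\alpha_j$ be the point given by (b). As $\alpha_j\to\infty$,
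\[
\Psi_j(t_j)=\Psi_{j-1}(t_j)+c_j\to\nu^{j-1}(1-\nu-G_0)>0 .
\]
Since $\Psi_j(0)<0$, any small enough $k_j\in(0,t_j)$ completes the step. We stop at $j=n-2$, write $\Psi=\Psi_{n-2}$, and set $w_j=c_j/\alpha_j^2$ for $j\le n-2$.

\medskip
\emph{The last small group.}
Set $k_{n-1}=0$, and choose $t_{n-1}\in(0,k_{n-2})$ so small that
\[
t_{n-1}\Psi(t_{n-1})>\max\{-4G_0/\beta,\ k_{n-2}\Psi(k_{n-2})\}.
\]
Let $w_{n-1}=G_0/(\beta\alpha_{n-1})$. By (c), $\Xi(h)\to4G_0/\beta+h\Psi(h)$ for each $h>0$ as $\alpha_{n-1}\to\infty$, while $\Xi(0)=0$. So for $\alpha_{n-1}$ large,
\[
\Xi(t_j)>\max\{\Xi(k_{j-1}),\Xi(k_j)\},\qquad j=1,\dots,n-1 .
\]
By \eqref{e:Xi}, these finitely many strict inequalities also hold for $\kappa$ when $\varepsilon$ is small. So $\kappa$ has a local maximum in each of the intervals $(k_j,k_{j-1})$.
\end{proof}

\subsubsection*{Proof of Proposition \ref{p:four}}

\begin{proof}
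For small $\delta>0$, let $w=(2\mathcal R-1-\delta)/4$, and write $w=w_3+w_4$ with $w_3,w_4>0$ to be chosen. For small $\varepsilon>0$, take $r=\varepsilon^{-2}$ and
\[
\begin{array}{c|cccc}
i&1&2&3&4\\\hline
q_i&\frac12-q_3-q_4&\frac12&w_3\varepsilon&w_4\varepsilon^3\\[2pt]
s_i&\varepsilon&2w+1+\delta-2q_1\varepsilon&\varepsilon^{-1}&\varepsilon^{-3}
\end{array}
\]
Then $\bar s=\mathcal R$. Fix $h\in(0,1)$ and let $\varepsilon\to0$. We have $\rho_1\to0$. Since $S_j\le1/h$, we also have $q_j\rho_j\to w_j$ for $j=3,4$.

Write a limit point of $\rho_2$ as $2w+\varphi$. Along the corresponding sequence, $\rho\to2w+\varphi/2$, and the equation $s_2=\rho_2+\rho_2/\lambda_2$ becomes
\begin{equation}\label{e:phi}
\delta=\varphi+\frac{(1-h)\varphi}{4w+(1+h)\varphi}.
\end{equation}
The right side is strictly increasing in $\varphi\ge-2w$. So the limit $\varphi=\varphi(h)$ is unique, lies in $(0,\delta)$, and does not depend on how $w$ is split.

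Now $D_1$ and $D_2$ are bounded, $D_3=O(\varepsilon^{-1})$, and $D_4\sim h\varepsilon^{-3}$. So $r/R_i\to1$ for $i\le3$, and $r/R_4\to0$. All the products $q_im_i$ are bounded, and $q_4m_4\to hw_4$. By \eqref{e:kappa},
\begin{equation}\label{e:lim}
\kappa\to\lim\EE[m_i]-hw_4=4w+1-\mathcal R+\varphi(h)-hw_4 .
\end{equation}

By \eqref{e:phi}, $\varphi(h)/\delta\to(2\mathcal R-1)/(2\mathcal R-h)$ as $\delta\to0$. This limit is strictly increasing and strictly convex in $h$. So we can fix $\delta$ with $2\delta<w$,
\[
\varphi(3/4)>\varphi(1/4)\qquad\text{and}\qquad 2\varphi(1/2)<\varphi(1/4)+\varphi(3/4).
\]
Take $w_4=2(\varphi(3/4)-\varphi(1/4))\in(0,w)$. The limit in \eqref{e:lim} then takes the same value at $h=1/4$ and $h=3/4$, and a strictly smaller value at $h=1/2$. For small $\varepsilon$, the claim follows from $CI=r/(r+\kappa)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem[Bizzarri et~al.(2025)]{BPP}
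Bizzarri, M., F.~Panebianco, and P.~Pin (2025). Homophily and infections: static and dynamic effects. \emph{Games and Economic Behavior} 150, 235--259. arXiv:2304.11934.

\bibitem[Burgio et~al.(2022)]{BSA}
Burgio, G., B.~Steinegger, and A.~Arenas (2022). Homophily impacts the success of vaccine roll-outs. \emph{Communications Physics} 5, 70.

\bibitem[Galeotti and Rogers(2013)]{GR}
Galeotti, A. and B.~W. Rogers (2013). Strategic immunization and group structure. \emph{American Economic Journal: Microeconomics} 5(2), 1--32.

\bibitem[Gao and Lou(2022)]{GL}
Gao, D. and Y.~Lou (2022). Total biomass of a single population in two-patch environments. \emph{Theoretical Population Biology} 146, 1--14.

\bibitem[Hiraoka et~al.(2022)]{HRKS}
Hiraoka, T., A.~K. Rizi, M.~Kivel\"a, and J.~Saram\"aki (2022). Herd immunity and epidemic size in networks with vaccination homophily. \emph{Physical Review E} 105, L052301.

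\bibitem[Izquierdo et~al.(2018)]{IIL}
Izquierdo, S.~S., L.~R. Izquierdo, and D.~L\'opez-Pintado (2018). Mixing and diffusion in a two-type population. \emph{Royal Society Open Science} 5, 172102.

\bibitem[Jackson and L\'opez-Pintado(2013)]{JLP}
Jackson, M.~O. and D.~L\'opez-Pintado (2013). Diffusion and contagion in networks with heterogeneous agents and homophily. \emph{Network Science} 1(1), 49--67.

\bibitem[Lajmanovich and Yorke(1976)]{LY}
Lajmanovich, A. and J.~A. Yorke (1976). A deterministic model for gonorrhea in a nonhomogeneous population. \emph{Mathematical Biosciences} 28, 221--236.

\bibitem[Liang and Lou(2012)]{LL}
Liang, S. and Y.~Lou (2012). On the dependence of population size upon random dispersal rate. \emph{Discrete and Continuous Dynamical Systems B} 17(8), 2771--2788.

\bibitem[Ribordy et~al.(2026)]{Rib}
Ribordy, O., C.~Granell, G.~St-Onge, L.~H\'ebert-Dufresne, A.~Arenas, and A.~Allard (2026). The impact of behavioral homophily and conformity on epidemic spreading in networks with large groups. arXiv:2605.25875.

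\end{thebibliography}

\end{document}
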